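\documentclass{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The Optimal Ratio for Deterministic Linear-Time\\ 1-Center Clustering with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In {\em 1-center clustering with outliers}, an unknown ball of radius $r$ contains $\alpha n$ of $n$ given points, and the task is to find a ball of radius $Cr$ that does the same. Suppose the points lie in a normed space where vector operations and norm evaluations take $O(d)$ time. Narayanan (2018) gave a deterministic $O(nd)$-time algorithm for fixed $\alpha>\frac12$, with $C=\frac{4\alpha}{2\alpha-1}$. For smaller $\alpha$ he obtained time $O(nd\log^{(k)}n)$, with $C$ depending on $\alpha$ and $k$, and left linear time open.

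We give a deterministic $O(nd)$-time algorithm with $C=4-2\alpha+\eps$, for {\em every} fixed $0<\alpha\le 1$ and $\eps>0$. It works in any normed space and does not need to know $r$. The constant $4-2\alpha$ is optimal: for $\alpha<1$, a deterministic algorithm that accesses the norm by evaluating it needs $\Omega(n\log n/\log\log n)$ evaluations to achieve $C=4-2\alpha-\eps$. We also give a simple streaming algorithm whose time per point and approximation ratio are both polynomial in $1/\alpha$.
\end{abstract}

\section{Introduction}

A basic task in robust data analysis is to locate a cluster that holds only a fraction of the data. In {\em 1-center clustering with outliers} we are given points $a_1,\dots,a_n$ and a constant $0<\alpha\le1$, and some ball of radius $r$ contains at least $\alpha n$ of the points. A $C$-approximation is a point $c$ such that the ball of radius $Cr$ around $c$ also contains at least $\alpha n$ points.

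Every point of the cluster is a $2$-approximation. So random sampling achieves ratio $2$ in linear time, and trying all points achieves it deterministically in quadratic time. Narayanan \cite{Narayanan} asked what can be done deterministically in less time. He showed that in a general metric space a constant ratio requires $n^{1+\Omega(1)}$ distance queries, while in a normed space, where points can be averaged, one can come very close to linear time. Two questions remained for normed spaces. Is linear time possible when the cluster is not a majority? If so, what is the best ratio, and must it grow as $\alpha\to0$? This paper answers both.

\subsection{Main results}

Table~\ref{table} compares our results with those of \cite{Narayanan}, on which we know of no later improvement for general norms.

Our main result, Theorem~\ref{main}, is a deterministic $(4-2\alpha+\eps)$-approximation in $O_{\alpha,\eps}(nd)$ time, for every normed space and every $\alpha$. The radius is not part of the input. In particular, a ratio below $4$ is achievable in linear time however small the fixed fraction $\alpha$ is. This improves on \cite{Narayanan} for majorities too, since $\frac{4\alpha}{2\alpha-1}$ is at least $4$ and is unbounded as $\alpha\to\frac12$.

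Theorem~\ref{lower} shows that for $\alpha<1$ no ratio below $4-2\alpha$ is achievable deterministically with $O(n)$ norm evaluations. This holds even if the algorithm is given $r$ and the coordinates of the points, and may do unlimited computation. So for a general norm, giving up randomness in linear time raises the ratio from $2$ to $4-2\alpha$.

The constant in the running time of Theorem~\ref{main} is $\exp(\poly(1/\alpha,1/\eps))$. Theorem~\ref{stream} gives a much simpler linear-time algorithm, for known $r$, whose time and ratio are both polynomial in $1/\alpha$. We do not know whether the optimal ratio can be combined with a polynomial constant. We also do not determine the exact complexity of ratios in $[2,4-2\alpha]$.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Assumptions & Runtime & Approximation & Source\\
\hline\hline
$\alpha>\frac12$, $r$ known & $O_\alpha(nd)$ & $4\alpha/(2\alpha-1)$ & \cite{Narayanan}\\ \hline
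$\alpha>0$, $r$ known & $O_{\alpha,k}(nd\log^{(k)}n)$ & $O_{\alpha,k}(1)$ & \cite{Narayanan}\\ \hline\hline
$\alpha>0$, $r$ known & $O(nd\,\alpha^{-1}\log(2/\alpha))$ & $\poly(1/\alpha)$ & Theorem~\ref{stream}\\ \hline
$\alpha>0$ & $O_{\alpha,\eps}(nd)$ & $4-2\alpha+\eps$ & Theorem~\ref{main}\\ \hline
$0<\alpha<1$, $r$ known & $\Omega_{\alpha,\eps}(n\log n/\log\log n)$ evaluations & $4-2\alpha-\eps$ & Theorem~\ref{lower}\\ \hline
\end{tabular}
\caption{Deterministic bounds for general normed spaces. Here $\log^{(k)}$ is the $k$th iterated logarithm.}
\label{table}
\end{center}
\end{table}

\subsection{Motivation and Relation to Previous Work}

The problem arises when one boosts the success probability of a vector-valued estimator by repeating it and looking for a dense cluster of outputs. Hsu and Sabato \cite{HsuSabato} study such aggregation in metric and Banach spaces, and \cite{Narayanan} describes an application to approximate matrix multiplication. The range $\alpha\le\frac12$ corresponds to estimators that usually fail.

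Better ratios are possible for particular norms. In $\ell_p$ with $\alpha>\frac12$, the coordinatewise median has ratio $1+(\frac{\alpha}{\alpha-1/2})^{1/p}$ \cite{Narayanan}. In Euclidean space there are randomized $(1+\eps)$-approximations that cover slightly fewer points \cite{BHI,Ding}. Our lower bound concerns algorithms that work for every norm, and it does not conflict with these results.

We borrow several ideas. From \cite{Narayanan} we take the pattern of pairing up points, recursing, and then improving the answer on the full input. The removal of overlapping balls, and the search for a radius at which the cluster has a sparse surrounding annulus, also come from there. Our streaming algorithm is a geometric version of the Misra--Gries algorithm \cite{MisraGries}.

Our main algorithm relies on the fact that a subgraph of an expander has few large singular values. This is a form of the local-to-global lemma of Barak, Raghavendra and Steurer \cite{BRS}; see \cite{BHSV} for a related inequality. Closely related weak regularity lemmas for subgraphs of expanders \cite{TTV} underlie recent near-linear-time list decoders \cite{ST,JS}. Searching a top eigenspace exhaustively is the subspace enumeration method \cite{Kolla,ABS}, and tabulating small blocks is the method of \cite{FourRussians}. The new step is to enumerate the {\em image} of the eigenspace in the normed space, which we can do deterministically in linear time without finding the eigenspace.

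Finally, the metric lower bound of \cite{Narayanan} uses an adversary of Chang \cite{Chang}, which makes often-queried points far from the rest. Our adversary follows that principle, but it must also answer queries about arbitrary linear combinations of the points.

\subsection{Notation}

The points lie in a real normed space with norm $\|\cdot\|$. As in \cite{Narayanan}, a {\em vector operation} (addition, multiplication by a scalar, or evaluation of the norm) takes $O(d)$ time. Our algorithms touch the points only through these operations. Arithmetic on real scalars, including square roots and comparisons, takes unit time. Subscripts on $O(\cdot)$ list the parameters on which its constant may depend.

For real vectors, $|\cdot|_1$, $|\cdot|_2$ and $|\cdot|_\infty$ are the usual norms. For real matrices, $|\cdot|_2$ and $|\cdot|_F$ are the spectral and Frobenius norms. We write $t_+=\max(t,0)$, $\one_S$ for the indicator vector of $S$, and $a_S=\{a_x:x\in S\}$. Let $\rad_\alpha(c)$ be the least radius of a ball around $c$ containing at least $\alpha n$ points. It can be computed in $O(nd)$ time by deterministic selection \cite{BFPRT}.

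An {\em $\alpha$-cluster of width $\Delta$} is a set $S\subseteq[n]$ with $|S|\ge\alpha n$ and $\|a_x-a_y\|\le\Delta$ for all $x,y\in S$. A finite set $L$ of vectors is an {\em $(\alpha,C)$-list} if, for every $\Delta\ge0$ and every $\alpha$-cluster $S$ of width $\Delta$, some $c\in L$ satisfies $\|c-a_x\|\le C\Delta$ for all $x\in S$. A ball of radius $r$ gives a cluster of width $2r$. Hence the member of an $(\alpha,C)$-list that minimizes $\rad_\alpha$ is a $2C$-approximation.

\subsection{Proof Ideas}

We first explain the number $4-2\alpha$. Let $S$ be a cluster of width $\Delta=2r$. Place a constant-degree expander on the points and keep its edges of length at most $\Delta$. Let $c^*$ be the average of the far endpoints of all the kept edges that start in $S$. Each such endpoint is within $\Delta$ of some point of $S$, and by expansion roughly an $\alpha$ fraction of them, or more, lie in $S$. So $c^*$ is within about $\alpha\Delta+(1-\alpha)2\Delta=(4-2\alpha)r$ of every point of $S$.

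The point $c^*$ depends on the unknown set $S$, but only through $A\one_S$, where $A$ is the normalized adjacency matrix of the kept edges. This matrix has $O(1)$ large eigenvalues. A polynomial $p$ of degree $O(\log n)$ nearly preserves the large eigenvalues and shrinks the small ones to $n^{-2}$. We apply $p(A)$ to the tuple of input vectors. The resulting $n$ vectors all lie very near a subspace of constant dimension, and $c^*$ is approximately a rescaled average of some of them. A net of constant size therefore contains a point near $c^*$.

Two obstacles remain. Applying $p(A)$ takes $n\log n$ operations. We remove the logarithm by using a tensor product of expanders, whose blocks of size $\Theta(\log n)$ are compressed to constant size by table lookup. Also, the error of the net is proportional to the diameter of the input. So we first solve an instance of half the size, and use its answer to discard all points that are not within $O(r)$ of the cluster.

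In the lower bound, each point $x$ has a private linear functional that makes $x$ far from the average of any large set. When a query about $x$ concentrates on a small set, the adversary adjusts the functional to make that set close to $x$. The meaning of ``small'' starts near $n$ and shrinks by a polylogarithmic factor with each query about $x$, so that later adjustments barely disturb earlier answers. This can go on for about $\log n/\log\log n$ queries per point. At the end a random set of density about $\alpha$ can still be the cluster.

\section{Normed Vector Space Algorithms: Polynomial Dependence on $\alpha$}

This section is independent of the rest of the paper. Fix a scale $\rho>0$ and let $k=\lceil2/\alpha\rceil$. We maintain at most $k$ {\em counters} $(c_j,w_j)$, where $c_j$ is a vector and $w_j$ is a positive integer. Initially there are none. Each point $a$ is processed as follows.
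\begin{enumerate}
\item If some counter has $\|a-c_j\|\le5\rho$, choose such a counter of largest weight. Replace it by $\big(\frac{w_jc_j+a}{w_j+1},\,w_j+1\big)$. Otherwise create the counter $(a,1)$.
\item If there are now $k+1$ counters, lower every weight by $1$ and delete the counters of weight $0$.
\end{enumerate}

\begin{lemma}\label{potential}
Let $q$ be any vector. Suppose $n_1$ points are within distance $\rho$ of $q$, and $n_2$ points are at distance in $(\rho,15\rho]$ from $q$. If $n_1-14n_2>n/(k+1)$, then some final counter has $\|c_j-q\|<4\rho$.
\end{lemma}

\begin{proof}
Scale so that $\rho=1$, and write $f_j=\|c_j-q\|$. Define the $1$-Lipschitz functions
\[\psi(t)=\min\{1,(4-t)_+\},\qquad h(t)=\min\{(t-2)_+,(10-t)_+\}\le4 .\]
Let $M=\max_j w_j\psi(f_j)$, with $M=0$ if there are no counters, and let $\Sigma=\sum_jw_jh(f_j)$. We track $M-\Sigma$, which starts at $0$. When $a$ joins a counter, let $w,f$ be its values beforehand and $w+1,f'$ its values afterwards.

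{\em If $\|a-q\|\le1$, step 1 raises $M-\Sigma$ by at least $1$.} Every counter with $\psi(f_j)>0$ is within distance $5$ of $a$. So if a counter is created, $M$ goes from $0$ to $1$ and $\Sigma$ is unchanged. Otherwise $f\le6$, and the triangle inequality gives $(w+1)f'\le wf+1$. That is,
\[(w+1)(f'-2)\le w(f-2)-1 .\]
Note that $h(t)=(t-2)_+$ on $[0,6]$. If $f\le3$, then $f'\le3$ and $\Sigma$ does not increase. Also $M$ goes from $w$ to $w+1$, because we chose the heaviest counter in range. If $f>3$, then $w(f-2)\ge1$, so $\Sigma$ drops by at least $1$. Also $f'\le f$, so $M$ does not decrease.

{\em If $1<\|a-q\|\le15$, step 1 lowers $M-\Sigma$ by at most $14$.} A new counter adds at most $4$ to $\Sigma$. An updated counter has $|f'-f|\le5/(w+1)$, so $M$ drops by at most $5$ and $\Sigma$ rises by at most $5+4$.

{\em If $\|a-q\|>15$, step 1 changes neither $M$ nor $\Sigma$.} The counter involved is within $5$ of $a$ both before and after the step, so it is farther than $10$ from $q$.

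Step 2 lowers $M$ by at most $1$ and does not increase $\Sigma$. It removes $k+1$ units of weight, so it takes effect at most $n/(k+1)$ times. Thus $M\ge M-\Sigma>0$ at the end, and some $f_j<4$.
\end{proof}

\begin{theorem}\label{stream}
Given $\alpha$ and $r>0$, a deterministic one-pass algorithm stores $O(\alpha^{-1}\log(2/\alpha))$ counters and has the following guarantee. The center of every ball of radius $r$ containing at least $\alpha n$ points is within $4\alpha^{-78}r$ of some final counter. Consequently a $5\alpha^{-78}$-approximation can be found in $O(nd\,\alpha^{-1}\log(2/\alpha))$ time.
\end{theorem}

\begin{proof}
Run the procedure in parallel at the scales $\rho=15^sr$, for the integers $0\le s\le\ln(1/\alpha)/\ln(29/28)$. All these scales are at most $\alpha^{-78}r$. Let $q$ be the center of a ball as in the statement. If $n_2>n_1/28$ at every scale, then the number of points near $q$ grows by a factor of more than $29/28$ per scale, and it ends up above $n$. So at some scale $n_1-14n_2\ge n_1/2\ge\alpha n/2>n/(k+1)$, and Lemma~\ref{potential} applies. For the last claim, return the counter that minimizes $\rad_\alpha$.
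\end{proof}

\section{Normed Vector Space Algorithms: Bounded Inputs}

In this section $\|a_x\|\le1$ for all $x$, and we allow a small additive error.

Call a real $n\times n$ matrix $H$ a {\em $\lambda$-expander} if it is symmetric and nonnegative, its rows sum to $1$, and $|H-J|_2\le\lambda$, where every entry of $J$ is $1/n$. For every perfect square $n$, the Margulis--Gabber--Galil graph is an $8$-regular multigraph on $n$ vertices, constructible in $O(n)$ time, whose normalized adjacency matrix is a $(5\sqrt2/8)$-expander \cite{GG}, \cite[Theorem 8.2]{HLW}. Taking a power gives a $\lambda$-expander with at most $K=\poly(1/\lambda)$ nonzero entries per row, constructible in $O_\lambda(n)$ time.

We need the following variant of \cite[Lemma 6.1]{BRS}, which is proved in Appendix~\ref{A}.

\begin{lemma}\label{rank}
Let $H$ be a $(\tau^2/2)$-expander, and let $M$ be a matrix with $|M_{xy}|\le H_{xy}$ for all $x,y$. Then at most $2/\tau^2$ singular values of $M$ are $\tau$ or larger.
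\end{lemma}

Fix $\tau$ such that $1/\tau\ge2$ is an integer. Put $k=2/\tau^2$ and $\lambda=\tau^2/2$, and let $K$ be as above. Call $n\ge4/\tau$ {\em admissible} if $n=Nm$ for perfect squares $N$ and $m$ with
\[\frac{\log_2n}{16K}\le m\le\frac{\log_2n}{2K}.\]
For admissible $n$, identify $[n]$ with $[N]\times[m]$. Let $H^{\rm out}$ and $H^{\rm in}$ be the $\lambda$-expanders of sizes $N$ and $m$. Then $H=H^{\rm out}\otimes H^{\rm in}$ is a $\lambda$-expander. Given a threshold $\theta\ge0$, let
\[A_{xy}=\begin{cases}H_{xy}&\text{if }\|a_x-a_y\|\le\theta,\\0&\text{otherwise.}\end{cases}\]
The matrix $A$ is symmetric, satisfies $|A|_2\le1$, and can be computed in $O_\tau(nd)$ time. For a symmetric matrix $M$ and a set $S\subseteq[n]$, define the vector
\[Z_M(S)=\frac1n\sum_{x\in S}\sum_{y\in[n]}M_{xy}a_y .\]
Since $\|a_y\|\le1$,
\begin{equation}\label{lip}
\|Z_M(S)-Z_{M'}(S)\|\le\tfrac1n|(M-M')\one_S|_1\le|M-M'|_2 .
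\end{equation}

\begin{lemma}\label{net}
For admissible $n$ and any $\theta$, we can compute in $O_\tau(nd)$ time a set $V$ of $O_\tau(1)$ vectors such that, for every $S\subseteq[n]$, some $v\in V$ has $\|v-Z_A(S)\|\le10\tau$. Both implied constants are $\exp(\poly(1/\tau))$.
\end{lemma}

\begin{proof}
{\em Step 1: compressing $A$.} View $A$ as an $N\times N$ array of $m\times m$ blocks. When $H^{\rm out}_{ij}>0$, block $(i,j)$ equals $H^{\rm out}_{ij}A^{ij}$, where $A^{ij}$ is $H^{\rm in}$ with some entries replaced by zero. The other blocks vanish.

By Lemma~\ref{rank}, the $(k+1)$st singular value of $A^{ij}$, if there is one, is less than $\tau$. So in $\poly(m,1/\tau)$ time we can find a subspace $W^{ij}\subseteq\BR^m$ of dimension at most $k$ whose orthogonal projection $P^{ij}$ satisfies
\[|(I-P^{ij})A^{ij}|_2\le2\tau .\]
For instance, run Jacobi's method \cite[Section 8.5]{GVL} on $A^{ij}(A^{ij})^T$ until the off-diagonal part has norm at most $\tau^2$, and keep the basis vectors of the $k$ largest diagonal entries. The remaining diagonal entries are at most $2\tau^2$, so $|(I-P^{ij})A^{ij}|_2^2\le3\tau^2$.

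The matrix $A^{ij}$ is described by $Km$ bits, so there are at most $2^{Km}\le\sqrt n$ distinct ones. We compute the subspace once for each distinct matrix and store it in a binary trie. Each of the at most $KN$ lookups takes $O_\tau(m)$ time. So all the $W^{ij}$ are found in $O_\tau(n)$ time.

Let $Q_i$ be a matrix whose columns are an orthonormal basis of $\sum_jW^{ij}$, a space of dimension at most $Kk$. Gram--Schmidt finds it in $O_\tau(m)$ time. Let $Q$ be block diagonal with blocks $Q_i$, and let $P=QQ^T$. Block $(i,j)$ of $(I-P)A$ has spectral norm at most $2\tau H^{\rm out}_{ij}$. Hence $|(I-P)A|_2\le2\tau|H^{\rm out}|_2=2\tau$, and by the symmetry of $A$,
\[|A-PAP|_2\le4\tau .\]
The matrix $\hat A=Q^TAQ$ has at most $KN$ nonzero blocks, each of size at most $Kk\times Kk$ and each computable in $O_\tau(m)$ time. So $\hat A$ has only $O_\tau(n/\log n)$ nonzero entries.

\medskip\noindent{\em Step 2: suppressing the small eigenvalues.} Let $\ell=\lceil\tau^{-4}\ln n\rceil$ and
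\[p(t)=t\sum_{i>2\tau^2\ell}\binom{\ell}{i}t^{2i}(1-t^2)^{\ell-i}.\]
For $|t|\le1$, the sum is the probability that a binomial variable with parameters $\ell$ and $t^2$ exceeds $2\tau^2\ell$. By Hoeffding's inequality it is at most $n^{-2}$ when $|t|\le\tau$, and at least $1-n^{-2}$ when $|t|\ge2\tau$. Therefore $|p(t)|\le1$ and $|p(t)-t|\le2\tau$ on $[-1,1]$, and $|p(t)|\le n^{-2}$ on $[-\tau,\tau]$. Put $B=p(PAP)$. Then
\begin{equation}\label{BA}
|B-A|_2\le6\tau .
\end{equation}

We compute all the vectors $b_x=\sum_yB_{xy}a_y$. Since $p(0)=0$ and $Q^TQ=I$, we have $B=Q\,p(\hat A)\,Q^T$. Applying a real matrix to a tuple of vectors takes $O(1)$ vector operations per nonzero entry. So applying $Q^T$ or $Q$ takes $O_\tau(n)$ operations. Horner's rule applies $p(\hat A)$ with $O_\tau(\log n)\cdot O_\tau(n/\log n)=O_\tau(n)$ operations. The coefficients of $p$ take only $\poly(\ell)$ time to compute.

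\medskip\noindent{\em Step 3: the vectors $b_x$ are nearly low-dimensional.} The singular values of $PAP$ are at most the corresponding singular values of $A$. By Lemma~\ref{rank}, at most $k$ eigenvalues of $PAP$ lie outside $[-\tau,\tau]$. Thus $B=B'+B''$, where $B'$ has rank at most $k$, $|B'|_2\le1$, and $|B''|_2\le n^{-2}$.

The vectors $b'_x=\sum_yB'_{xy}a_y$ lie in a subspace $F$ of dimension at most $k$. By Cauchy--Schwarz,
\[\|b_x-b'_x\|\le\sqrt n\cdot n^{-2}\le\frac1n,\qquad\frac1n\sum_x\|b'_x\|^2\le|B'|_F^2\le k .\]
In particular $\frac1n\sum_x\|b_x\|^2\le4k$. The algorithm does not compute $F$ or the $b'_x$.

\medskip\noindent{\em Step 4: the net.} Let $\Lambda=4k/\tau$. Start with $G=\{0\}$ and scan the vectors $b_x$ of norm at most $\Lambda$. Add such a vector to $G$ if it is farther than $\tau$ from all current members. Replacing each member $b_x$ by $b'_x$ gives a $(\tau/2)$-separated subset of the ball of radius $2\Lambda$ in $F$. Comparing volumes, $|G|\le(1+8\Lambda/\tau)^k$, so the scan takes $O_\tau(nd)$ time. Let $T=\lceil(k+1)\Lambda/\tau\rceil$. We output the set $V$ of all averages of $T$ members of $G$, with repetition allowed. It has at most $|G|^T=\exp(\poly(1/\tau))$ elements.

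Now fix $S$. We have $Z_B(S)=\frac1n\sum_{x\in S}b_x$. The terms with $\|b_x\|>\Lambda$ contribute at most $4k/\Lambda=\tau$ in norm, and every other $b_x$ is within $\tau$ of $G$. Since $0\in G$, it follows that $Z_B(S)$ is within $2\tau$ of a point of $\conv G$.

Move the members of $G$ into $F$, apply Carath\'eodory's theorem there, and move them back. This shows that every point of $\conv G$ is within $2/n\le\tau$ of a convex combination of $k+1$ members of $G$. Round its coefficients down to multiples of $1/T$ and give the remaining weight to $0$. This moves the combination by at most $(k+1)\Lambda/T\le\tau$ and produces a point of $V$. So $Z_B(S)$ is within $4\tau$ of $V$, and \eqref{lip} and \eqref{BA} finish the proof.
\end{proof}

\begin{lemma}\label{bounded}
Let $\alpha,\eta\in(0,1]$, and let $a_1,\dots,a_n$ have norm at most $1$, with $n$ arbitrary. In $O_{\alpha,\eta}(nd)$ time we can compute $O_{\alpha,\eta}(1)$ vectors such that, for every $\alpha$-cluster $S$ of width $\Delta$, one of them is within $(1-\alpha)\Delta+\eta$ of $\conv a_S$. Both implied constants are $\exp(\poly(1/\alpha,1/\eta))$.
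\end{lemma}

\begin{proof}
Let $1/\tau=\lceil50/(\alpha^2\eta)\rceil$. If $n$ is below a suitable bound $\exp(\poly(1/\tau))$, output all the points. Otherwise let $m$ be the largest square that is at most $(\log_2n)/(2K)$, and let $N$ be the smallest square that is at least $n/m$. Then $Nm$ is admissible and at most $(1+\tau)n$. Pad the input with zero vectors up to $Nm$ points, and from now on write $n$ for $Nm$.

For each $\theta\in\{0,\tau,2\tau,\dots,2\}$, compute the set $V$ of Lemma~\ref{net}. Output $v/s$ for all $v\in V$ and all $s\in\{\tau,2\tau,\dots,1\}$.

Fix $S$, and let $\beta=|S|/n\ge\alpha-\tau$. We may assume $\Delta\le2$, so some threshold has $\Delta\le\theta\le\Delta+\tau$. For this threshold define
\[\sigma=\frac1n\sum_{x\in S}\sum_{y\in[n]}A_{xy},\qquad\sigma_{\rm in}=\frac1n\sum_{x,y\in S}A_{xy},\qquad c^*=\frac{Z_A(S)}{\sigma}.\]
We have $\sigma\le\beta$. The matrices $A$ and $H$ agree on $S\times S$, so
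\[\sigma\ge\sigma_{\rm in}=\tfrac1n\one_S^TH\one_S\ge\beta(\beta-\lambda)\ge\alpha^2/4 .\]

The point $c^*$ is a convex combination in which the pair $(x,y)\in S\times[n]$ contributes $a_y$ with weight $A_{xy}/(n\sigma)$. In each pair with $y\notin S$, replace $a_y$ by $a_x$. This gives a point of $\conv a_S$. The changed pairs have total weight $1-\sigma_{\rm in}/\sigma\le1-\beta+\lambda$, and each pair of positive weight moves by at most $\theta$. So the distance from $c^*$ to $\conv a_S$ is at most
\[\theta(1-\alpha+2\tau)\le(1-\alpha)\Delta+5\tau .\]
Finally, choose $v$ within $10\tau$ of $Z_A(S)=\sigma c^*$, and choose $s\in[\sigma,\sigma+\tau]$. Since $\|c^*\|\le1$, we get $\|v/s-c^*\|\le11\tau/\sigma\le44\tau/\alpha^2$. The total additive error is at most $49\tau/\alpha^2\le\eta$.
\end{proof}

\section{Normed Vector Space Algorithms: Ratio $4-2\alpha+\eps$}

We now return to arbitrary points. We need three operations on lists: one improves the ratio, one shortens the list, and one halves the input.

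\begin{lemma}\label{improve}
Let $\alpha,\eps\in(0,1]$ and $C\ge1$. From an $(\alpha,C)$-list $L$, we can compute an $(\alpha,2-\alpha+\eps)$-list of size $O_{\alpha,\eps,C}(|L|)$ in $O_{\alpha,\eps,C}(|L|nd)$ time. Both implied constants are $\exp(\poly(1/\alpha,1/\eps,C))$.
\end{lemma}

\begin{proof}
Let $\delta=\min\{\alpha/2,\eps/(C+1)\}$ and $g=\lceil\delta n\rceil$. For each $c\in L$ and each integer $1\le i\le n/g$, let $D$ be the $(ig)$th smallest of the distances $\|a_x-c\|$. If $D>0$, define $a'_x=(a_x-c)/D$ when $\|a_x-c\|\le D$, and $a'_x=0$ otherwise. Apply Lemma~\ref{bounded} to the points $a'_x$ with parameters $\alpha-\delta$ and $\delta$, and map its output back by $v\mapsto c+Dv$. Output all these vectors together with $L$.

Let $S$ be an $\alpha$-cluster of width $\Delta$, and let $c\in L$ be within $C\Delta$ of all its points. Take the largest $i$ for which $D\le C\Delta$. It exists because $|S|\ge g$. Fewer than $(i+1)g$ points are within $C\Delta$ of $c$, and at least $ig$ points are within $D$. So at most $g-1<\delta n$ points of $S$ are farther than $D$ from $c$. The other points of $S$ form an $(\alpha-\delta)$-cluster $S'$.

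If $D=0$, then $c\in a_S$, so $c$ is within $\Delta$ of every point of $S$. Otherwise some output is within
\[(1-\alpha+\delta)\Delta+\delta D\le(1-\alpha+\eps)\Delta\]
of $\conv a_{S'}$. By convexity, every point of $\conv a_{S'}$ is within $\Delta$ of every point of $S$, including the points outside $S'$.
\end{proof}

\begin{lemma}\label{prune}
From an $(\alpha,C)$-list $L$, we can compute an $(\alpha,3C)$-list of size at most $1/\alpha$ in $O(|L|(nd+\log|L|))$ time.
\end{lemma}

\begin{proof}
Process the vectors $c\in L$ in increasing order of $\rad_\alpha(c)$. Keep $c$ if the ball of radius $\rad_\alpha(c)$ around it contains no marked input point, and in that case mark all the input points in this ball. Each kept vector marks at least $\alpha n$ new points, so at most $1/\alpha$ are kept.

Suppose $c$ is within $C\Delta$ of every point of an $\alpha$-cluster, so that $\rad_\alpha(c)\le C\Delta$. If $c$ is not kept, its ball meets the ball of a kept vector $c'$ with $\rad_\alpha(c')\le\rad_\alpha(c)$. Then $\|c-c'\|\le2C\Delta$.
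\end{proof}

\begin{lemma}\label{halve}
Let $b$ be an even divisor of $n$. In $O(nb(d+\log b))$ time we can compute $n/2$ new points such that, for all $\beta>1/b$ and $C\ge1$, every $(\beta-1/b,C)$-list for the new points is a $(\beta,2C+2)$-list for the old points.
\end{lemma}

\begin{proof}
Split the points into blocks of size $b$. In each block, sort the pairwise distances and repeatedly match the two closest unmatched points. The new points are the midpoints of the matched pairs.

Let $S$ be a $\beta$-cluster of width $\Delta$. In each block, at most one point of $S$ belongs to a pair of length more than $\Delta$. Indeed, if there were two, both would be unmatched when the first of their pairs was chosen, and they would form a closer pair. So at least $(\beta n-n/b)/2$ midpoints are within $\Delta/2$ of a point of $S$. These midpoints form a $(\beta-1/b)$-cluster of width $2\Delta$. A vector within $2C\Delta$ of one of them is within $(2C+\frac32)\Delta$ of every point of $S$.
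\end{proof}

\begin{theorem}\label{main}
Let $\alpha,\eps\in(0,1]$. In any normed space, a deterministic algorithm computes an $(\alpha,2-\alpha+\eps/2)$-list of size $O_{\alpha,\eps}(1)$ in $O_{\alpha,\eps}(nd)$ time. Consequently, in the same time and without being given a radius, it finds a point $c$ with
\[\rad_\alpha(c)\le(4-2\alpha+\eps)\,r\]
for every $r$ such that some ball of radius $r$ contains at least $\alpha n$ points. The implied constants are $\exp(\poly(1/\alpha,1/\eps))$.
\end{theorem}

\begin{proof}
Pad the input with copies of $a_1$ to get an instance $P_0$ whose size $n_0<2n$ is a power of two. Every $\alpha$-cluster of the input is an $(\alpha/2)$-cluster of $P_0$. Let $b$ be the smallest power of two that is at least $12/\alpha$, and set
\[n_j=n_0/2^j,\qquad b_j=2^{\lceil j/2\rceil}b,\qquad\beta_0=\alpha/2,\qquad\beta_{j+1}=\beta_j-1/b_j .\]
Since $\sum_{j\ge0}1/b_j=3/b$, every $\beta_j$ is at least $\alpha/4$. While $n_j>b_j$, obtain $P_{j+1}$ from $P_j$ by Lemma~\ref{halve} with block size $b_j$. The total time for this is
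\[\sum_jO\big(n_jb_j(d+\log b_j)\big)=O_\alpha\Big(nd\sum_j(j+1)2^{-j/2}\Big)=O_\alpha(nd).\]

Let $P_t$ be the last instance. Then $n_t^3\le n_tb_t^2\le2b^2n_0$. The points of $P_t$ form a $(\beta_t,1)$-list for $P_t$. Lemma~\ref{prune} turns it into a $(\beta_t,3)$-list of size at most $4/\alpha$ in time $O(n_t^2d)=O_\alpha(nd)$.

For $j=t,t-1,\dots,0$ we now compute a $(\beta_j,9)$-list for $P_j$ of size at most $4/\alpha$. We have just done this for $j=t$. Given the list for $P_{j+1}$, Lemma~\ref{halve} says that it is a $(\beta_j,20)$-list for $P_j$. Lemma~\ref{improve}, with error parameter $1$, turns it into a $(\beta_j,3)$-list of size $O_\alpha(1)$. Lemma~\ref{prune} then gives the required $(\beta_j,9)$-list. Level $j$ takes $O_\alpha(n_jd)$ time, with a constant that does not depend on $j$. So all the levels together take $O_\alpha(nd)$ time.

The list for $P_0$ is an $(\alpha,9)$-list for the original input. Apply Lemma~\ref{improve} once more, with error parameter $\eps/2$. This gives the list in the statement, and we return the member that minimizes $\rad_\alpha$.
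\end{proof}

\begin{remark}
The same ratio and running time hold for the weighted problem of \cite{Narayanan}, in which the ball must contain an $\alpha$ fraction of the total weight $w=\sum_xw_x$. Let $\delta=\min\{\alpha/2,\eps/4\}$, and replace $a_x$ by $\lceil nw_x/(\delta w)\rceil$ copies. There are at most $n(1+\delta)/\delta$ copies, and the optimal ball contains at least an $\alpha-\delta$ fraction of them. Compute the list of Theorem~\ref{main} with parameters $\alpha-\delta$ and $\eps/2$, and choose its best member by weighted selection.
\end{remark}

\section{Normed Vector Space Lower Bounds}

In this section the algorithm knows $r$ and the coordinates of the points. It may do any computation, but it learns about the norm only by querying $\|v\|$ for vectors $v$ of its choice. The answers are exact. The algorithm of Theorem~\ref{main} works in this model with $O_{\alpha,\eps}(n)$ queries.

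\begin{theorem}\label{lower}
Fix $\alpha,\eps\in(0,1)$. There are constants $\gamma,r>0$ such that the following holds for all large $n$. Let $T=\lfloor\gamma n\log n/\log\log n\rfloor$ and $d=n+T+2$, and let the input points be the standard basis vectors $e_1,\dots,e_n\in\BR^d$. For every deterministic algorithm that makes at most $T$ queries, there is a norm on $\BR^d$ under which some ball of radius $r$ contains at least $\alpha n$ points, but the output $z$ of the algorithm has $\rad_\alpha(z)>(4-2\alpha-\eps)r$.
\end{theorem}

We use two standard facts about a subspace $W\subseteq\BR^n$ of dimension $t$.
\begin{enumerate}
\item[(F1)] (Hahn--Banach.) If $|\langle u,w\rangle|\le\kappa|w|_1$ for all $w\in W$, then there is $h$ with $|h|_\infty\le\kappa$ such that $u+h$ is orthogonal to $W$.
\item[(F2)] (Auerbach.) $W$ has a basis $w^1,\dots,w^t$ with $|w^i|_1=1$ in which the coefficients of any $w\in W$ have absolute value at most $|w|_1$.
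\end{enumerate}
By (F2), $|w_y|\le|w|_1\sum_i|w^i_y|$ for all $w\in W$ and $y\in[n]$. Hence, for any $\theta>0$, at most $t/\theta$ coordinates $y$ have $|w_y|>\theta|w|_1$ for some $w\in W$.

\begin{proof}[Proof of Theorem~\ref{lower}]
Choose $0<\delta<\min\{\alpha/3,(1-\alpha)/3,\eps/27\}$, and set
\[p=\alpha+3\delta,\qquad\mu=2p-1,\qquad r=1+3\delta,\qquad K=\Big\lfloor\frac{\log n}{6\log\log n}\Big\rfloor,\qquad\theta_t=\frac{K^{3t}}{n}.\]
Then $|\mu|\le1$, and $\theta_t\le n^{-1/2}$ for $t\le K$. With $\gamma=\delta^2/7$ we have $T\le\delta^2Kn$ for large $n$. For $v\in\BR^d$, let $\bar v\in\BR^n$ consist of its first $n$ coordinates.

\medskip\noindent{\em The adversary.} The adversary keeps a set $D\subseteq[n]$ of {\em dead} indices, which will be excluded from the cluster. For each $x\in[n]$ it keeps a count $t_x$, a subspace $W_x\subseteq\BR^n$, a set $R_x\subseteq[n]\setminus\{x\}$, and a correction $h_x\in\BR^n$. All of these start empty or zero. They define
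\[f_x=g_x+h_x,\qquad g_x(y)=\begin{cases}3&\text{if }y=x,\\1&\text{if }y\in R_x,\\\mu&\text{otherwise,}\end{cases}\]
and the norm
\begin{equation}\label{norm}
\nu(v)=\max\Big\{r|\bar v|_1,\ \max_x|\langle f_x,\bar v\rangle|\Big\}+\Big|\sum_{i\le n}v_i\Big|+\sum_{i>n}|v_i| .
\end{equation}
Write $F_x=[n]\setminus(D\cup R_x\cup\{x\})$. This set only shrinks over time.

A query $v$ {\em involves} $x$ if $|v_x|>\delta|\bar v|_1$, so each query involves at most $1/\delta$ indices. On receiving $v$, the adversary does the following for each involved $x$ with $t_x<K$, one after another.
\begin{enumerate}
\item Increase $t_x$ by one, call the new value $t$, and add $\bar v$ to the span $W_x$.
\item Add to $R_x$ every $y\in F_x$ such that $|w_y|>\theta_t|w|_1$ for some $w\in W_x$.
\item Adjust $h_x$ so that $\langle f_x,w\rangle$ is unchanged for all $w$ in the previous $W_x$.
\item Declare dead every index that now lies in at least $n/K$ of the sets $R_1,\dots,R_n$. If $t=K$, declare $x$ dead as well.
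\end{enumerate}
It then answers $\nu(v)$. Step 2 maintains the invariant
\begin{equation}\label{inv}
|w_y|\le\theta_{t_x}|w|_1\qquad\text{for all }w\in W_x\text{ and }y\in F_x .
\end{equation}

Step 2 adds at most $t/\theta_t$ indices to $R_x$, and it changes $g_x$ by at most $2$ at each of them. For $w$ in the previous $W_x$, the invariant shows that $\langle g_x,w\rangle$ changes by at most
\[2\cdot\frac{t}{\theta_t}\cdot\theta_{t-1}|w|_1\le\frac{2}{K^2}|w|_1 .\]
By (F1), step 3 can be done with an adjustment of at most $2/K^2$ per coordinate. So $|h_x|_\infty\le2/K$ throughout.

We also have $|R_x|\le\sum_{t\ge1}t/\theta_t\le2n/K^3$. So at most $2n/K^2$ indices die by lying in many sets. At most $T/(\delta K)\le\delta n$ indices die by reaching $t_x=K$. A dead index is never added to another set, so every index lies in at most $2n/K$ of the sets $R_x$.

\medskip\noindent{\em Choosing the cluster.} When the algorithm outputs $z$, declare dead every $y$ with $|z_y|>n^{-1/2}|\bar z|_1$. There are at most $\sqrt n$ of these, so $|D|\le2\delta n$ for large $n$. Form $S$ by including each index outside $D$ independently with probability $p$. Its expected size is at least $(\alpha+\delta)n$, so $|S|\ge\alpha n$ with probability $1-o(1)$. For $x\notin D$, define
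\[\xi_x(y)=2(\one_S(y)-p)\quad\text{for }y\in F_x,\qquad\xi_x(y)=0\quad\text{otherwise.}\]

Let $w$ be a member of an Auerbach basis of $W_x$, or the vector $\bar z/|\bar z|_1$ if $\bar z\ne0$. Then $|w|_1=1$. Also $|w_y|\le n^{-1/2}$ on $F_x$, by \eqref{inv} or by the last enlargement of $D$. So $\sum_{y\in F_x}w_y^2\le n^{-1/2}$, and Hoeffding's inequality gives
\[\Pr\big[|\langle\xi_x,w\rangle|>n^{-1/8}\big]\le2\exp(-n^{1/4}/2).\]
There are at most $n(K+1)$ such pairs $(x,w)$. We can therefore fix $S$ with $|S|\ge\alpha n$ such that, for all $x\notin D$,
\[|\langle\xi_x,\bar z\rangle|\le n^{-1/8}|\bar z|_1\qquad\text{and}\qquad|\langle\xi_x,w\rangle|\le Kn^{-1/8}|w|_1\quad\text{for all }w\in W_x .\]
For each $x\notin D$, add $\xi_x$ to $f_x$, and use (F1) to adjust $h_x$ so that the values of $f_x$ on $W_x$ are unchanged. Now $f_x=g_x+\xi_x+h_x$, where $|h_x|_\infty\le2/K+Kn^{-1/8}\le\delta$ for large $n$. On $F_x$ we have $g_x+\xi_x=2\cdot\one_S-1$. So, both during the interaction and at the end,
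\begin{equation}\label{range}
|f_x(x)-3|\le\delta,\qquad|f_x(y)|\le1+\delta\quad\text{for }y\ne x .
\end{equation}
At the end we also have $|f_x(y)-1|\le\delta$ for all distinct $x,y\in S$. From now on, $\nu$ denotes \eqref{norm} with the final vectors $f_x$.

\medskip\noindent{\em The answers agree with $\nu$.} Let $v$ be a query. If $v$ does not involve $x$, then \eqref{range} gives
\[|\langle f_x,\bar v\rangle|\le(1+\delta)|\bar v|_1+2|v_x|\le r|\bar v|_1\]
at all times, so $f_x$ does not affect the value of \eqref{norm} at $v$. If $v$ involves $x$, then when $v$ was answered either $\bar v\in W_x$ or $t_x=K$. In the first case every later change preserves $\langle f_x,\bar v\rangle$. In the second case $f_x$ never changes again.

\medskip\noindent{\em The cluster has width $2r$.} Let $x,y\in S$ be distinct. We have $r|e_x-e_y|_1=2r$. Also $|f_u(x)-f_u(y)|\le2+2\delta$ for every $u$. For $u\notin\{x,y\}$ this is \eqref{range}. For $u\in\{x,y\}$, one of the two values is within $\delta$ of $3$ and the other is within $\delta$ of $1$. The last two terms of \eqref{norm} vanish at $e_x-e_y$, so $\nu(e_x-e_y)=2r$.

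\medskip\noindent{\em The output is far from most points.} If $|\bar z|_1\ge5$, then $\nu(e_x-z)\ge4r$ for every $x$. So suppose $|\bar z|_1<5$. Then $\sum_x\sum_{y\in R_x}|z_y|\le10n/K$, so $\sum_{y\in R_x}|z_y|\le\delta$ for all but $o(n)$ indices $x$. Take such an $x$ outside $D$, and let $s=\sum_{i\le n}z_i$. From
\[f_x=\mu\one_{[n]}+(3-\mu)e_x+(1-\mu)\one_{R_x}+\xi_x+h_x\]
we obtain, for large $n$,
\[\langle f_x,\bar z\rangle\le\mu s+20n^{-1/2}+2\delta+5n^{-1/8}+5\delta\le\mu s+8\delta .\]
Since $|\mu|\le1$ and $\eps>27\delta$,
\[\nu(e_x-z)\ge(3-\delta)-(\mu s+8\delta)+|1-s|\ge3-\mu-9\delta=4-2\alpha-15\delta>(4-2\alpha-\eps)r .\]
This holds for all but at most $3\delta n<\alpha n$ indices $x$.

\medskip\noindent{\em Adding a center.} Since $d>n+T+1$, some hyperplane $U$ through the origin contains the input points, all the queries, and $z$. Pick $q\notin U$. Let $\Phi$ be the set of linear functionals $\phi$ on $U$ with $|\phi|\le\nu$. Extend each $\phi\in\Phi$ to $\BR^d$ by letting $\phi(q)$ be the midpoint of $\min_{x\in S}\phi(e_x)$ and $\max_{x\in S}\phi(e_x)$. These two numbers differ by at most $2r$. Define
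\[\|u+tq\|=\max\Big\{|t|,\ \sup_{\phi\in\Phi}|\phi(u+tq)|\Big\}\qquad(u\in U,\ t\in\BR).\]
This is a norm on $\BR^d$. It equals $\nu$ on $U$, and $\|e_x-q\|\le r$ for every $x\in S$. Under this norm the algorithm receives exactly the adversary's answers, so it outputs $z$, and $\rad_\alpha(z)>(4-2\alpha-\eps)r$.
\end{proof}

\appendix

\section{Omitted Proofs}\label{A}

\begin{proof}[Proof of Lemma~\ref{rank}]
Let the matrices be $n\times n$, and put $\lambda=\tau^2/2$. Suppose $M$ has $k\ge1$ singular values that are at least $\tau$. Arrange corresponding orthonormal left and right singular vectors as the columns of two $n\times k$ matrices. Call their rows $u_x,v_y\in\BR^k$. Then $\sum_xu_xu_x^T=\sum_yv_yv_y^T=I$, and
\[k\tau\le\sum_{x,y}M_{xy}\langle u_x,v_y\rangle\le\sum_{x,y}H_{xy}|\langle u_x,v_y\rangle| .\]
Let $U_x=u_xu_x^T/|u_x|_2$ and $V_y=v_yv_y^T/|v_y|_2$, taking these to be zero for zero rows. In the Frobenius inner product, $\langle u_x,v_y\rangle^2=|u_x|_2|v_y|_2\langle U_x,V_y\rangle$. By Cauchy--Schwarz,
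\[(k\tau)^2\le\Big(\sum_{x,y}H_{xy}|u_x|_2|v_y|_2\Big)\Big(\sum_{x,y}H_{xy}\langle U_x,V_y\rangle\Big).\]
The first factor is at most $k$, because $|H|_2=1$ and $\sum_x|u_x|_2^2=\sum_y|v_y|_2^2=k$. For the second factor, write $H=J+(H-J)$ and use $\sum_x|U_x|_F^2=\sum_y|V_y|_F^2=k$. This bounds it by
\[\frac1n\Big|\sum_xU_x\Big|_F\Big|\sum_yV_y\Big|_F+\lambda k .\]
For any $k\times k$ matrix $Y$ with $|Y|_F=1$,
\[\Big\langle Y,\sum_xU_x\Big\rangle\le\sum_x|Yu_x|_2\le\sqrt n\Big(\sum_x|Yu_x|_2^2\Big)^{1/2}=\sqrt n .\]
So $|\sum_xU_x|_F\le\sqrt n$, and likewise $|\sum_yV_y|_F\le\sqrt n$. Therefore $(k\tau)^2\le k(1+\lambda k)$, which gives $k\le2/\tau^2$.
\end{proof}

\end{document}
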